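\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Tdb}{\mathbb{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Representing measures for arbitrary inclusions]{Existence and density of normal representing measures for arbitrary inclusions of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

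\begin{abstract}
Let $\D\subset\M$ be any inclusion of von Neumann algebras. We determine when a $\D$-character on an intermediate algebra extends to a normal conditional expectation of $\M$ onto $\D$. This happens exactly when the character is bounded for self-polar forms, and exactly when it has some weak* continuous linear extension. We also identify the closure of the set of these expectations, which gives a noncommutative density form of the Hoffman-Rossi theorem. Behind the existence result is a norm preserving Hahn-Banach theorem for bimodule maps into $\D$, where $\D$ need not be injective. The proofs use Haagerup $L^p$-spaces, inner Markov semigroups, the little Grothendieck inequality, and Popa's method of successive partitions.
\end{abstract}

\maketitle

\section{Introduction}

A representing measure for a character of a function algebra is a probability measure whose integral reproduces the character. The Hoffman-Rossi theorem says that a weak* continuous character on a weak* closed unital subalgebra of $L^\infty(\mu)$ has a representing measure which is absolutely continuous with respect to $\mu$. In its strong form it says that these measures are weak* dense among all states extending the character (see \cite{HR} and \cite[Section IV.2]{Gam}).

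Blecher and Labuschagne, following Arveson, replace the scalars by a von Neumann algebra. Consider inclusions $\D\subset\A\subset\M$, where $\D$ is a unital von Neumann subalgebra of $\M$ and $\A$ is an algebra. A $\D$-{\em character} is a homomorphism $\Phi:\A\to\D$ which is the identity on $\D$. A {\em representing measure} for $\Phi$ is a conditional expectation $\Psi:\M\to\D$ extending $\Phi$.

Suppose that $\A$ is weak* closed and $\Phi$ is weak* continuous. Blecher, Flores and Zimmer \cite{BFZ} found a normal representing measure when $\D$ is atomic. The main theorem of \cite{BL} finds one when $\D$ lies in the centralizer of a faithful normal state of $\M$ (Theorem 6.5 there, with a version for weights in Theorem 7.1). For other $\D$, Theorems 7.2 and 7.3 of \cite{BL} assume that $\D$, $\A$ and $\Phi$ are compatible with a modular group, and give a representing measure which may fail to be normal. The introduction of \cite{BL} asks for a normal one whenever $\M$ has a normal conditional expectation onto $\D$.

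All of these results put a condition on the inclusion $\D\subset\M$ which forces every such character to extend. For a general inclusion some characters extend and others do not. We decide which do. For a normal positive functional $\psi$ with density $h_\psi$, put
$$\|x\|_\psi=\|h_\psi^{1/4}\,x\,h_\psi^{1/4}\|_2 .$$
This is the seminorm of the {\em self-polar form} of $\psi$. Let $p$ be the supremum of the support projections of all normal positive $\D$-bimodule maps $\M\to\D$, and let $J=\ker\Phi$. Our main result, Theorem \ref{HR}, is that the following are equivalent, with no hypothesis on $\D$, $\A$ or $\M$:
\begin{enumerate}
\item $\Phi$ has a normal representing measure;
\item $\Phi$ extends to a weak* continuous linear map $\M\to\D$;
\item for each normal state $\varphi$ of $\D$ there is $\psi\in\M_*^+$ with $\|\Phi(a)\|_\varphi\le\|a\|_\psi$ for all $a\in\A$;
\item the weak* closure of $pJp$ contains $zp$ for no nonzero central projection $z$ of $\D$.
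\end{enumerate}
In (2) the extension need not be positive, completely bounded, or a module map. It plays the part of a complex representing measure. Condition (3) says that $\Phi$ is a `bounded point evaluation', and it makes no reference to conditional expectations. The question from \cite{BL} is settled by (4): the answer is yes for a faithful expectation, since then $p=1$, and no in general.

We prove two further theorems. Theorem \ref{HB} treats arbitrary $\D$-bimodule maps from a subbimodule of $\M$ into $\D$. It shows that a normal linear extension can always be replaced by a normal bimodule extension whose completely bounded norm is at most the original norm, and it characterizes the possible norms by self-polar forms. Theorem \ref{dense} describes the point-weak* closure of the set of normal representing measures. For $\D=\Cdb1$ this is the strong form of the Hoffman-Rossi theorem, for any von Neumann algebra $\M$.

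Several of our tools come from earlier work. For $\A=\D$, Pisier \cite{Pis} and Christensen and Sinclair \cite{CS} obtained conditional expectations from completely bounded projections. The use of self-polar forms to detect possibly non-normal conditional expectations is due to Haagerup, following Pisier (see the appendix of \cite{BMO}). In \cite{BL} states are averaged over the unitary group of $\D$. Marrakchi \cite{Mar} and Isono \cite{Iso} developed unitary averaging in type III when there is a faithful normal expectation or operator valued weight. We have neither, and we need to average vectors as well as operators. We use instead the Dirichlet operators of Park \cite{Park1,Park2}, acting on $L^2(\M)$ regarded as a $\D$-bimodule. Positivity comes, as in \cite{BFZ,BL}, from an orthogonality argument of K\"onig and Sarason. In the finite case of Theorem \ref{HB} we use Popa's refinement of partitions \cite{Popa}.

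The paper is organized as follows. Section \ref{pre} collects facts about self-polar forms and about the densities which replace central ones when there is no trace. Section \ref{ave} constructs the averaging. Section \ref{HBs} proves the Hahn-Banach theorem. Sections \ref{HRs} and \ref{dens} treat the existence and the density of normal representing measures.

Our notation is as follows. The inclusion $\D\subset\M$ and the projection $p$ are fixed throughout. Subalgebras and subbimodules are not assumed closed, and $\D$-characters are not assumed contractive or continuous. `Bimodule' means $\D$-bimodule unless we say otherwise, and `normal' means weak* continuous. A functional $\omega$ is {\em supported by} a projection $f$ if $\omega=\omega(f\cdot f)$. We write $s(\cdot)$ for supports, $z(e)$ for the central support in $\D$ of a projection $e\in\D$, and $[\,\cdot\,]$ for closed span in a Hilbert space.

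\section{Preliminaries on self-polar forms and covariant densities}\label{pre}

We use Haagerup's spaces $L^r(\M)$, $0<r<\infty$, as in \cite{Terp}. Their elements are measurable operators affiliated with a crossed product of $\M$, so they may be multiplied freely. The density of $\omega\in\M_*$ is the element $h_\omega\in L^1(\M)$ with $\omega=\tr(h_\omega\,\cdot)$. We do not assume that $L^r(\D)$ sits inside $L^r(\M)$. For $\xi,\eta\in L^2(\M)_+$ and $x\in\M$ we have
$$\langle x\xi x^*,\eta\rangle=\langle x\xi,\eta x\rangle=\|\eta^{1/2}x\xi^{1/2}\|_2^2 .$$
For $\xi=\eta=h_\psi^{1/2}$ this is $\|x\|_\psi^2$. The first lemma is the known monotonicity of the geometric mean of two forms \cite{PW,Kos}.

\begin{lemma}\label{mono}
Let $R:\M\to\D$ be linear, $\varphi\in\D_*^+$, and $\xi,\eta\in L^2(\M)_+$. Suppose that
$$\varphi(R(x)^*R(x))\le\|x\xi\|^2,\qquad \varphi(R(x)R(x)^*)\le\|\eta x\|^2,\qquad x\in\M .$$
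Then $\|R(x)\|_\varphi^2\le\langle x\xi x^*,\eta\rangle$ for all $x\in\M$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the relative modular operator on $[\M\xi]$. Thus $\M\xi$ is a core for $\Delta^{1/2}$, and $\Delta^{1/2}w\xi=\eta w\,s(\xi)$. For $t>0$ the spectral theorem gives
$$\inf_{w\in\M}\big(\|(x-w)\xi\|^2+t\|\eta w\|^2\big)=\langle t\Delta(1+t\Delta)^{-1}x\xi,x\xi\rangle ,$$
since in the infimum one may replace $w$ by $w\,s(\xi)$. The integral of this quantity against $\pi^{-1}t^{-3/2}\,dt$ is $\langle\Delta^{1/2}x\xi,x\xi\rangle=\langle x\xi x^*,\eta\rangle$. The same formula in $\D$, with both vectors equal to $h_\varphi^{1/2}$, computes $\|R(x)\|_\varphi^2$. Using $R(w)$ as a competitor there gives the result.
\end{proof}

An {\em intertwiner} is a bounded bimodule map $V:L^2(\D)\to L^2(\M)$. If $V,W$ are intertwiners and $x\in\M$, then $V^*xW$ commutes with the right action of $\D$, so it belongs to $\D$. The map $x\mapsto V^*xW$ is a normal bimodule map with completely bounded norm at most $\|V\|\|W\|$, and $V^*W$ is central. The support of a normal positive bimodule map is invariant under conjugation by unitaries of $\D$. Hence $p\in\D'\cap\M$. Also $V^*(1-p)V=0$, so that $pV=V$.

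For the rest of this section and the next, fix a normal state $\varphi$ of $\D$. Put
$$e=s(\varphi),\qquad q=pe,\qquad k=h_\varphi\in L^1(\D).$$
Let $\sigma$ be the modular group of $\varphi$ on $e\D e$, and let $\D_\infty\subset e\D e$ be its weak* dense $*$-algebra of entire elements. We call $h\in eL^r(\M)e$ {\em covariant} (for $\varphi$) if
$$hd=\sigma_{-i/r}(d)\,h,\qquad d\in\D_\infty .$$
Products and adjoints of covariant elements are covariant, and covariant elements commute with the center of $\D$. A functional $\omega\in\M_*$ is covariant if $h_\omega$ is. This means that $\omega$ is supported by $e$ and $\omega(dx)=\omega(x\sigma_{-i}(d))$ for $d\in\D_\infty$ and $x\in\M$.

These definitions also apply to the inclusion $\D\subset\D$. Restrictions to $\D$ of covariant functionals are covariant. By the KMS condition $\varphi$ is covariant, and hence so is $\varphi\circ E$ for every normal bimodule map $E:\M\to\D$.

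\begin{lemma}\label{polar}
Let $h=v|h|$ be the polar decomposition of a covariant element of $L^r(\M)$. Then $|h|^s$ is covariant for all $s>0$, and $v$ commutes with $e\D e$.
\end{lemma}

\begin{proof}
Put $g=h^*h$ and $\beta=2/r$, so that $gd=\sigma_{-i\beta}(d)g$. With $f=s(g)$ this gives $fd(1-f)=0$, so $f$ commutes with $e\D e$. In the crossed product let $f_n=\chi_{[1/n,n]}(g)$ and $g_n=gf_n$. For $d\in\D_\infty$ consider
$$F(\lambda)=g_n^{-i\lambda}\,\sigma_{\beta\lambda}(d)\,g_n^{i\lambda},$$
where powers are taken in the corner given by $f_n$. This function is entire and bounded on horizontal strips. Covariance of $g$ gives $F(\lambda-i)=F(\lambda)$, so $F$ is constant.

The equation $F(-is)=F(0)$ says that $f_nyf_n=0$, where $y=\sigma_{-i\beta s}(d)g^s-g^sd$. Since $y=fyf$ and $f_n\nearrow f$, we get $y=0$. Thus all positive powers of $|h|$ are covariant. Finally, $v\sigma_{-i/r}(d)|h|=hd=\sigma_{-i/r}(d)v|h|$. Since $v=vf$, this shows that $v$ commutes with $\D_\infty$.
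\end{proof}

\begin{remark}\label{three}
We will use the following facts several times. Here $X\subset\M$ is a subbimodule.

(i) Every covariant $\omega\in\M_*$ equals $\langle\,\cdot\,\xi_1,\xi_2\rangle$, where $\xi_1,\xi_2$ are covariant vectors of norm $\|\omega\|^{1/2}$ which induce the same positive functional on $\D$. Indeed if $h_\omega=v|h_\omega|$, take $\xi_2=|h_\omega|^{1/2}$ and $\xi_1=v\xi_2$.

(ii) If $\xi\in L^2(\M)$ is covariant, then $[eXe\,\xi]$ is an $e\D e$-subbimodule of $eL^2(\M)e$. Hence the projection onto it takes covariant vectors to covariant vectors.

(iii) A bimodule map $\Theta:X\to\D z(e)$ with $\varphi\circ\Theta=0$ is zero. Indeed its range $I$ is an ideal, so $\varphi(d^*d)=0$ for $d\in I$. Hence $Ie=0$, and so $Iz(e)=0$.
\end{remark}

\begin{lemma}\label{inter}
Let $\xi\in L^2(\M)$ be covariant, $\rho=\langle\,\cdot\,\xi,\xi\rangle$, and $t>0$. There are a central projection $z\le z(e)$ of $\D$, depending only on $t$ and $\rho_{|\D}$, and an intertwiner $V=Vz$, such that
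$$\|V\|^2\le t,\qquad Vk^{1/2}=z\xi,\qquad t\varphi(1-z)\le\rho(1-z).$$
If $\|\xi\|^2\le t$ then $z\ne0$. Moreover $z\xi\to\xi$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The selfadjoint element $m=h_{\rho|\D}-tk$ of $L^1(\D)$ is covariant. By Lemma \ref{polar} the support $f$ of its positive part is central in $e\D e$. Let $z=z(e-f)$, so that $ze=e-f$. Then $\rho(z\,\cdot)\le t\varphi$ on $\D$, and $t\varphi(1-z)\le\rho(1-z)$. The last inequality shows that $ze\to e$ strongly as $t\to\infty$. If $z=0$ then $m$ is positive and nonzero, so $\|\xi\|^2>t$.

The formula $V_0(dk^{1/2})=dz\xi$, $d\in e\D e$, defines an operator from $eL^2(\D)e$ to $eL^2(\M)e$ of norm at most $t^{1/2}$. It is an $e\D e$-bimodule map because $k^{1/2}$ and $\xi$ are covariant. Let $\mathcal L$ be the von Neumann algebra on $L^2(\D)\oplus L^2(\M)$ generated by the left and right actions of $\D$. Let $\tilde e\in\mathcal L$ be the projection $\zeta\mapsto e\zeta e$. The algebra $\tilde e\mathcal L\tilde e$ is generated by the two actions of $e\D e$, and its commutant is $\mathcal L'\tilde e$. So $V_0$ lifts to an element of $\mathcal L'$ with the same norm. Take its corner from $L^2(\D)$ to $L^2(\M)$, and multiply by $z$.
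\end{proof}

\begin{lemma}\label{supp}
Covariant vectors in $L^2(\M)$ lie in $qL^2(\M)q$. The supports of the positive covariant elements of $L^1(\M)$ form an increasing net with supremum $q$.
\end{lemma}

\begin{proof}
In Lemma \ref{inter} we have $pV=V$. Letting $t\to\infty$ gives $p\xi=\xi$, and similarly $p\xi^*=\xi^*$. By taking square roots we see that the supports in question are dominated by $q$. They are directed since densities may be added. If $E:\M\to\D$ is a normal positive bimodule map and $f=s(\varphi\circ E)$, then $E(e-f)=0$, since $\varphi$ is faithful on $e\D e$. Thus $s(E)e\le f$, and so the supremum is $q$.
\end{proof}

\section{Averaging without a trace or an expectation}\label{ave}

Let $d\mu(t)=dt/\cosh(2\pi t)$ on the real line. If $F$ is entire and bounded on horizontal strips, then the residue theorem for $F(\lambda)/\sinh(2\pi\lambda)$ gives
\begin{equation}\label{poisson}
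F(0)=\int\big(F(t+i/4)+F(t-i/4)\big)\,d\mu(t).
\end{equation}
For $b=b^*\in\D_\infty$ write $b_\lambda=\sigma_\lambda(b)$, and put
$$c=b_{-i/4},\qquad g=\int\sigma_t(c^*c)\,d\mu(t)\in\D_\infty .$$
On the Hilbert space $H=eL^2(\D)e\oplus eL^2(\M)e$ define
$$L_b\zeta=g\zeta+\zeta g-b\zeta b .$$
On the first summand this is the operator studied in \cite{Park1,Park2}.

\begin{lemma}\label{net}
There is a net $(S_\alpha)$ of convex combinations of finite products of operators $\exp(-L_b)$ which converges strongly to the orthogonal projection onto the covariant vectors of $H$. Each $S_\alpha$ fixes the covariant vectors, and is a norm limit of operators $\zeta\mapsto\sum_{i=1}^n d_i\zeta d_i^*$ with $d_i\in e\D e$.
\end{lemma}

\begin{proof}
Let $\delta_t\zeta=b_{t-i/4}\zeta-\zeta b_{t+i/4}$. Then
$$\delta_t^*\delta_t\zeta=\sigma_t(c^*c)\zeta+\zeta\sigma_t(c^*c)-b_{t+i/4}\zeta b_{t+i/4}-b_{t-i/4}\zeta b_{t-i/4}.$$
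By (\ref{poisson}) we get $L_b=\int\delta_t^*\delta_t\,d\mu(t)$. Hence $L_b\ge0$, and $L_b\zeta=0$ if and only if $\delta_t\zeta=0$ for all $t$. The elements $b_{i/4}$ span $\D_\infty$. So the common fixed vectors of the positive contractions $\exp(-L_b)$ are exactly the covariant vectors. The Alaoglu-Birkhoff mean ergodic theorem now supplies the net.

The norm closure of the set of operators $\zeta\mapsto\sum d_i\zeta d_i^*$ is a convex cone which is closed under products. It contains the map $\zeta\mapsto\exp(-g/n)\,\zeta\exp(-g/n)$ and the exponential of $\zeta\mapsto b\zeta b/n$. By the Lie product formula it contains $\exp(-L_b)$.
\end{proof}

Let $P_0$ be the orthogonal projection of $L^2(\M)$ onto its covariant vectors. Then $P_0\xi=\lim_\alpha S_\alpha(e\xi e)$, so $P_0$ preserves positivity.

\begin{proposition}\label{L2}
Let $\Phi:X\to\D$ be a bimodule map on a subbimodule $X$ of $\M$, and let $\xi,\eta\in L^2(\M)_+$. If
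\begin{equation}\label{sp}
\|\Phi(x)\|_\varphi^2\le\langle x\xi x^*,\eta\rangle,\qquad x\in X,
\end{equation}
then {\rm(\ref{sp})} also holds with $P_0\xi$ and $P_0\eta$ in place of $\xi$ and $\eta$.
\end{proposition}

\begin{proof}
Let $S\zeta=\sum d_i\zeta d_i^*$ with $d_i\in e\D e$. Apply (\ref{sp}) to $d_j^*xd_i$ and sum over $i$ and $j$. This gives
$$\langle\Phi(x)\,S(k^{1/2})\,\Phi(x)^*,S(k^{1/2})\rangle\le\langle x\,S(e\xi e)\,x^*,S(e\eta e)\rangle .$$
By Lemma \ref{net} the same holds for $S_\alpha$, which fixes $k^{1/2}$. Now take the limit.
\end{proof}

The next map is our substitute for the expectation $E_{\D'\cap\M}$ of \cite[Lemma 3.4]{BL}.

\begin{proposition}\label{T}
There is a normal positive contractive idempotent $T$ from $\M$ onto $\N=(e\D e)'\cap q\M q$, with $T(x)=T(qxq)$, which has the following properties.
\begin{enumerate}
\item For $\omega\in\M_*$ the functional $\omega\circ T$ is covariant. It equals $\omega$ if $\omega$ is covariant.
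\item Let $\Phi:X\to\D$ be a bimodule map on a subbimodule of $\M$. If $\omega\in\M_*$ is supported by $p$ and extends $\varphi\circ\Phi$, then $\omega\circ T$ extends $\varphi\circ\Phi$.
\item For any subbimodule $X$, the set $T(X)$ lies in the weak* closure of $pXp$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $b,c,g$ as above, put $g_1=\sigma_{-i/4}(g)$ and
$$\Lambda_b(y)=g_1y+yg_1^*-cyc^*,\qquad y\in eL^1(\M)e .$$
By (\ref{poisson}) we have $g_1+g_1^*=c^*c$, so $\exp(-\Lambda_b)$ preserves $\tr$. It is positive by the Lie product formula. Its adjoint is thus a unital positive map on $e\M e$, and so it is a contraction. Let $S'_\alpha$ be obtained from $S_\alpha$ by replacing each $L_b$ by $\Lambda_b$.

For a positive covariant $h\in L^1(\M)$ define $\iota_h:L^2(\M)\to L^1(\M)$ by $\iota_h(\zeta)=h^{1/4}\zeta h^{1/4}$. Since $h^{1/4}$ is covariant, $\Lambda_b\iota_h=\iota_hL_b$ on $eL^2(\M)e$. Hence $S'_\alpha\iota_h=\iota_hS_\alpha$ there. The range of $\iota_h$ is dense in $s(h)L^1(\M)s(h)$, so by Lemma \ref{supp} the union of these ranges is dense in $qL^1(\M)q$. It follows that
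$$T_*(y)=\lim_\alpha S'_\alpha(qyq)$$
exists in norm for every $y\in L^1(\M)$, that $T_*\iota_h=\iota_hP_0$, and that $T_*(y)$ is covariant. Also $T_*h=T_*\iota_h(h^{1/2})=h$. By Lemma \ref{polar} such $h$ span the covariant elements of $L^1(\M)$. So the adjoint $T$ of $T_*$ satisfies (1).

Dualizing $T_*\iota_h=\iota_hP_0$ gives $h^{1/4}T(x)h^{1/4}=P_0(h^{1/4}xh^{1/4})$. Covariance of this vector and of $h^{1/4}$ implies that $s(h)(T(x)d-dT(x))s(h)=0$ for $d\in\D_\infty$. Letting $s(h)\nearrow q$ we get $T(x)\in\N$. The adjoint of $\Lambda_b$ is $x\mapsto xg_1+g_1^*x-c^*xc$, which vanishes on $\N$. So $T$ is the identity on $\N$.

For (2), suppose that $y\in eL^1(\M)e$ satisfies $\tr(yx)=\varphi(\Phi(x))$ for $x\in X$. This holds for $y=qh_\omega q$. Then
$$\tr(\Lambda_b(y)x)=\varphi\big(\Phi(x)g_1+g_1^*\Phi(x)-c^*\Phi(x)c\big)=\tr(\Lambda_b(k)\Phi(x))=0,$$
since $\Lambda_b(k)=k^{1/4}L_b(k^{1/2})k^{1/4}=0$. The case $\Phi=0$ shows that $\Lambda_b$ preserves the annihilator of $X$. Hence $\exp(-\Lambda_b)y$ has the property assumed of $y$, and (2) follows.

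For (3), let $\omega\in\M_*$ annihilate $pXp$. Applying (2) to $\omega(p\cdot p)$ and $\Phi=0$ shows that $\omega$ annihilates $T(X)$.
\end{proof}

\section{A Hahn-Banach theorem for bimodule maps}\label{HBs}

In this section $X$ is a subbimodule of $\M$ and $\Phi:X\to\D$ is a bimodule map. Call a normal state $\varphi$ of $\D$ {\em good} if $\varphi\circ\Phi$ extends to a normal functional on $\M$ which has norm at most $1$ and is supported by $p$. The symbols $e,q,k,P_0,T$ always refer to the state under discussion.

\begin{lemma}\label{good}
If {\rm(\ref{sp})} holds for positive vectors $\xi,\eta$ of norm at most $1$, then $\varphi$ is good.
\end{lemma}

\begin{proof}
By Proposition \ref{L2} we may assume that $\xi$ and $\eta$ are covariant. We have
$$|\varphi(\Phi(x))|\le\|\Phi(x)\|_\varphi\le\|\eta^{1/2}x\xi^{1/2}\|_2 ,\qquad x\in X.$$
So there is $\zeta\in L^2(\M)$ with $\|\zeta\|\le1$ such that $\omega(x)=\langle\eta^{1/2}x\xi^{1/2},\zeta\rangle$ extends $\varphi\circ\Phi$. By H\"older's inequality $\|\omega\|\le1$, and by Lemma \ref{supp} $\omega$ is supported by $p$.
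\end{proof}

\begin{lemma}\label{local}
If every nonzero central projection of $\D$ supports a good state, then there are contractive intertwiners $V,W$ with $\Phi(x)=V^*xW$ for $x\in X$.
\end{lemma}

\begin{proof}
Let $\varphi$ be good, with extension $\omega$. By Proposition \ref{T} we may assume that $\omega$ is covariant. Write $\omega=\langle\,\cdot\,\xi_1,\xi_2\rangle$ as in Remark \ref{three}(i), and apply Lemma \ref{inter} with $t=1$ to both vectors. We get a nonzero central projection $z\le z(e)$ and contractive intertwiners $W=Wz$, $V=Vz$ with $Wk^{1/2}=z\xi_1$ and $Vk^{1/2}=z\xi_2$. For $x\in X$,
$$\varphi(V^*xW)=\omega(zxz)=\varphi(z\Phi(x)).$$
By Remark \ref{three}(iii), $V^*xW=z\Phi(x)$.

Choose a maximal family of such triples $(z_i,V_i,W_i)$ with the $z_i$ mutually orthogonal. The hypothesis gives $\sum z_i=1$. Both $V_i$ and $W_i$ map $z_iL^2(\D)$ into $L^2(\M)z_i$. The latter spaces are mutually orthogonal and invariant under the left action of $\M$. So $\sum V_i$ and $\sum W_i$ have the required properties.
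\end{proof}

We now produce good states from a linear extension of $\Phi$. Haagerup's little Grothendieck inequality \cite[Theorem A.1]{Haa} says that for any linear contraction $G$ from $\M$ to a Hilbert space there are states $\psi_1,\psi_2$ with
\begin{equation}\label{GT}
\|G(x)\|^2\le\psi_1(x^*x)+\psi_2(xx^*),\qquad x\in\M .
\end{equation}
If $G$ is normal, then any positive functionals satisfying (\ref{GT}) may be replaced by their normal parts. Indeed by \cite[Theorem III.3.8]{Tak} there are projections $f_\alpha\nearrow1$ on which the singular parts vanish. Apply (\ref{GT}) to $f_\alpha xf_\alpha$, and use weak lower semicontinuity of the norm.

\begin{lemma}\label{inf}
Suppose that $\Phi$ extends to a normal contraction $P:\M\to\D$. Let $z$ be a central projection with $\D z$ properly infinite. Then every normal state $\varphi$ of $\D$ supported by $z$ is good.
\end{lemma}

\begin{proof}
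Choose $v_n\in\D z$ with $v_n^*v_n=z$ and with mutually orthogonal ranges. Taking weak* limits along a free ultrafilter, define contractions
$$Q(x)=\lim_n v_n^*P(v_nx),\qquad R(x)=\lim_n Q(xv_n^*)v_n .$$
Both extend $z\Phi$.

Let $\chi$ be any normal state of $\D$. Apply (\ref{GT}), with normal functionals, to $x\mapsto P(x)h_\chi^{1/2}$, and evaluate at $v_nx$. Since $\psi_2(v_nxx^*v_n^*)\to0$, we obtain
\begin{equation}\label{col}
\chi(Q(x)^*Q(x))\le\psi_\chi(x^*x),\qquad x\in\M,
\end{equation}
for some $\psi_\chi\in\M_*^+$ of norm at most $1$. In particular each $\chi\circ Q$ is normal, so $Q$ is normal. The symmetric argument for $x\mapsto h_\chi^{1/2}Q(x)$ gives $\chi(R(x)R(x)^*)\le\psi'_\chi(xx^*)$, with $\psi'_\chi\in\M_*^+$ of norm at most $1$. So $R$ is normal too.

Now let $\chi_n=\varphi(v_n^*\cdot v_n)$, and let $\theta\in\M^*$ be the weak* limit of $\psi_{\chi_n}(v_n\cdot v_n^*)$. Applying (\ref{col}) to $\chi_n$ and $xv_n^*$ gives $\varphi(R(x)^*R(x))\le\theta(x^*x)$. Since $R$ is normal, we may replace $\theta$ by its normal part. Lemma \ref{mono}, applied with the square roots of the densities of $\theta$ and $\psi'_\varphi$, yields (\ref{sp}). Lemma \ref{good} finishes the proof.
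\end{proof}

In the finite case we use the fact that bounded maps into commutative algebras are completely bounded. The commutative subalgebra of $\D$ has to be adapted to $P$, and we build it one partition at a time.

\begin{lemma}\label{fin}
Suppose that $\Phi$ extends to a normal contraction $P:\M\to\D$. Then every normal tracial state $\tau$ of $\D$ is good.
\end{lemma}

\begin{proof}
Here $e=s(\tau)$ is central. Let $K$ be the direct sum of two copies of the bimodule $(1-p)eL^2(\M)e$. For a finite partition $\Pa$ of $e$ into projections of $\D$, put $\Pi_\Pa\zeta=\sum_{f\in\Pa}f\zeta f$. These are orthogonal projections on $K$, and they decrease under refinement.

{\em Step 1. Given $\Pa$, a compact set $C\subset K$ and $\epsilon>0$, there is a refinement $\Pa'$ with $\|\Pi_{\Pa'}\zeta\|\le\epsilon$ for $\zeta\in C$.}

The argument is Popa's \cite{Popa}. By passing to a finite $\epsilon/2$-net, it suffices to treat one vector in a finite direct sum of copies of $K$. By iteration, it suffices to show that if $0\ne\zeta=f\zeta f$ for a projection $f\le e$, then some partition of $f$ gives $\|\Pi\zeta\|^2\le\frac34\|\zeta\|^2$.

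Consider the vector of least norm in the closed convex hull of the vectors $u\zeta u^*$, for $u$ unitary in $f\D f$. It commutes with $f\D f$, so its coordinates are covariant for the state $\tau(f\cdot f)/\tau(f)$. By Lemma \ref{supp} they lie in $pL^2(\M)$, so they are zero. Hence some $u$ satisfies $\re\langle u\zeta u^*,\zeta\rangle<\frac12\|\zeta\|^2$, and we may take $u$ to have finite spectrum. For the partition into spectral projections of $u$,
$$\|\zeta\|\le\|u\zeta u^*-\zeta\|\le2\|\zeta-\Pi\zeta\| .$$
This gives the required estimate.

{\em Step 2. Choice of partitions.} For $\omega\in\M_*$ supported by $e$, put
$$\Gamma(\omega)=\big((1-p)|h_\omega|^{1/2},\,(1-p)|h_\omega^*|^{1/2}\big)\in K .$$
This map is norm continuous, by \cite[Proposition III.4.10]{Tak} and the Powers-St{\o}rmer inequality. It vanishes exactly when $\omega$ is supported by $p$.

We define successively finer partitions, beginning with $\Pa_1=\{e\}$. Given $\Pa_1,\dots,\Pa_n$, put
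$$\omega_{i,j}(x)=\sum_{f\in\Pa_i}\sum_{f'\in\Pa_j}\tau\big(fP(fxf')f'\big),\qquad i,j\le n .$$
This is the average of $\tau(uP(uxv)v)$ over all $u=\sum\pm f$ and $v=\sum\pm f'$. So $\omega_{i,j}$ is a normal contractive extension of $\tau\circ\Phi$, supported by $e$. The convex hull $C_n$ of these $n^2$ functionals is compact. By Step 1 choose a refinement $\Pa_{n+1}$ of $\Pa_n$ with $\|\Pi_{\Pa_{n+1}}\Gamma(\omega)\|\le1/n$ for $\omega\in C_n$.

Let $C_\infty$ be the norm closure of $\bigcup C_n$. It is convex, hence weakly closed in $\M_*$, and it consists of contractive extensions of $\tau\circ\Phi$. By continuity of $\Gamma$,
\begin{equation}\label{kill}
\Pi_{\Pa_n}\Gamma(\omega)\to0,\qquad\omega\in C_\infty .
\end{equation}

{\em Step 3. Some $\omega\in C_\infty$ commutes with all the partitions.} Let $\B\subset\D e$ be the commutative von Neumann algebra generated by the $\Pa_n$, acting on $L^2(\B,\tau)$. Let $E_\B:\D e\to\B$ be the $\tau$-preserving expectation. The normal map $\Theta(x)=E_\B(eP(x))$ has commutative range, so it is completely bounded. By the representation theorem for such maps \cite[Theorems 3.9 and 8.4]{Pau}, $\Theta(x)=F^*\pi(x)G$ for a representation $\pi$ of $\M$ and bounded operators $F,G$. Since $\Theta$ is normal, we may discard the singular part of $\pi$ and assume that $\pi$ is normal.

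The operators $F_n=\sum_{f\in\Pa_n}\pi(f)Ff$ and $G_n=\sum_{f\in\Pa_n}\pi(f)Gf$ are uniformly bounded. Moreover
$$F_i^*\pi(x)G_j\in\B,\qquad \tau(F_i^*\pi(x)G_j)=\omega_{i,j}(x).$$
Let $F_\infty,G_\infty$ be the weak operator limits along a free ultrafilter. Taking the limit first in $j$ and then in $i$ shows that $F_i^*\pi(x)G_\infty$ and $F_\infty^*\pi(x)G_\infty$ lie in $\B$. The functional $\tau(F_i^*\pi(\cdot)G_\infty)$ is normal, and it is the pointwise limit of the $\omega_{i,j}$. So it lies in $C_\infty$. For the same reason
$$\omega=\tau(F_\infty^*\pi(\cdot)G_\infty)\in C_\infty .$$

For $f\in\bigcup\Pa_n$ we have $\pi(f)F_\infty=F_\infty f$ and $\pi(f)G_\infty=G_\infty f$. Therefore $\omega(fx)=\omega(xf)$ for all $x\in\M$. Thus each such $f$ commutes with $h_\omega$, and $\Pi_{\Pa_n}\Gamma(\omega)=\Gamma(\omega)$ for all $n$. By (\ref{kill}), $\Gamma(\omega)=0$.
\end{proof}

\begin{theorem}\label{HB}
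Let $\D\subset\M$ be any unital inclusion of von Neumann algebras, $X\subset\M$ a subbimodule, and $\Phi:X\to\D$ a bimodule map. The following are equivalent.
\begin{enumerate}
\item[(a)] There are contractive intertwiners $V,W$ with $\Phi(x)=V^*xW$ for $x\in X$.
\item[(b)] $\Phi$ extends to a normal completely contractive bimodule map $\M\to\D$.
\item[(c)] $\Phi$ extends to a normal linear contraction $\M\to\D$.
\item[(d)] For each normal state $\varphi$ of $\D$ there are $\xi,\eta\in L^2(\M)_+$ of norm at most $1$ with $\|\Phi(x)\|_\varphi\le\|\eta^{1/2}x\xi^{1/2}\|_2$ for $x\in X$.
\item[(e)] For each normal state $\varphi$ of $\D$, the functional $\varphi\circ\Phi$ has a normal contractive extension to $\M$ supported by $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) $\Rightarrow$ (b) $\Rightarrow$ (c). Every nonzero central projection of $\D$ either is properly infinite or supports a normal tracial state. So (c) $\Rightarrow$ (a) follows from Lemmas \ref{local}, \ref{inf} and \ref{fin}.

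If (a) holds and $R(x)=V^*xW$ for $x\in\M$, then $R(x)^*R(x)\le W^*x^*xW$ and $R(x)R(x)^*\le V^*xx^*V$. Lemma \ref{mono} then gives (d), with $\xi^2$ and $\eta^2$ the densities of $\varphi(W^*\cdot W)$ and $\varphi(V^*\cdot V)$. Finally (d) $\Rightarrow$ (e) is Lemma \ref{good}, and (e) $\Rightarrow$ (a) is Lemma \ref{local}.
\end{proof}

\section{The noncommutative Hoffman-Rossi theorem for arbitrary inclusions}\label{HRs}

From now on $\D\subset\A\subset\M$, and $\Phi:\A\to\D$ is a $\D$-character with kernel $J$. Thus $\A=\D+J$, and a conditional expectation represents $\Phi$ exactly when it annihilates $J$. We write $Y$ for the weak* closure of $pJp$.

\begin{theorem}\label{HR}
Let $\D\subset\M$ be any unital inclusion of von Neumann algebras, and let $\Phi$ be a $\D$-character on an intermediate algebra $\A$. The following are equivalent.
\begin{enumerate}
\item $\Phi$ extends to a normal conditional expectation $\M\to\D$.
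\item $\Phi$ extends to a weak* continuous linear map $\M\to\D$.
\item For each normal state $\varphi$ of $\D$ there is $\psi\in\M_*^+$ with
$$\|\Phi(a)\|_\varphi\le\|a\|_\psi,\qquad a\in\A .$$
\item There is no nonzero central projection $z$ of $\D$ with $zp\in Y$.
\end{enumerate}
If $\D$ is $\sigma$-finite, then it is enough to check {\rm(3)} for one faithful $\varphi$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is trivial.

(2) $\Rightarrow$ (3)\ Let $P$ be the extension, which is necessarily bounded. Apply Theorem \ref{HB} to $\Phi/\|P\|$ to obtain $\xi$ and $\eta$ as in (d). Then take $h_\psi^{1/2}=\|P\|(\xi+\eta)$.

(3) $\Rightarrow$ (4)\ By Lemma \ref{good}, applied to a multiple of $\Phi$, the functional $\varphi\circ\Phi$ has a normal extension $\omega$ supported by $p$. It annihilates $Y$, and $\omega(zp)=\varphi(z)$. So $zp\in Y$ forces $\varphi(z)=0$. This proves (4), and shows that one faithful $\varphi$ suffices.

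(4) $\Rightarrow$ (1)\ The set $\{d\in\D:dp\in Y\}$ is a weak* closed ideal, so it is zero by (4). Let $\varphi$ be any normal state of $\D$. Then $q=ep\notin Y$, so there is $\omega\in\M_*$, supported by $p$, with $\omega(Y)=0$ and $\omega(q)=1$. By Proposition \ref{T} the functional $\omega\circ T$ is covariant, annihilates $J$, and takes the value $1$ at $1$. Write it as $\langle\,\cdot\,\xi_1,\xi_2\rangle$ with covariant vectors.

Let $\zeta$ be the component of $\xi_1$ orthogonal to $[eJe\,\xi_1]$. It is covariant by Remark \ref{three}(ii). It is nonzero, since $\xi_2\perp[eJe\,\xi_1]$ and $\langle\xi_1,\xi_2\rangle=1$. As $J$ is an algebra, $eJe\,\zeta\subset[eJe\,\xi_1]$. Hence
$$\langle j\zeta,\zeta\rangle=\langle eje\,\zeta,\zeta\rangle=0,\qquad j\in J .$$
Lemma \ref{inter}, with $t$ large, gives an intertwiner $V=Vz$ with $Vk^{1/2}=z\zeta\ne0$. For $j\in J$ we have $\varphi(V^*jV)=\langle zjz\,\zeta,\zeta\rangle=0$. So $V^*JV=0$ by Remark \ref{three}(iii). After multiplying $V$ by a bounded Borel function of the central element $V^*V$, we may assume that $V^*V$ is a nonzero central projection under $z(e)$.

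Choose a maximal family $(V_i)$ of intertwiners such that $V_i^*JV_i=0$ and the $V_i^*V_i$ are mutually orthogonal nonzero central projections. Since $\varphi$ was arbitrary, these projections have sum $1$. Then $\Psi(x)=\sum_iV_i^*xV_i$ is a normal conditional expectation which annihilates $J$.
\end{proof}

\begin{corollary}\label{pone}
We have $p=1$ if and only if every weak* continuous $\D$-character on every weak* closed intermediate algebra has a normal representing measure. In particular this holds if there is a faithful normal conditional expectation of $\M$ onto $\D$.
\end{corollary}

\begin{proof}
If $p=1$ then $Y=J$, which meets $\D$ only in $0$. If $p\ne1$, let $\D(1-z)$ be the kernel of $d\mapsto d(1-p)$. Then $z\ne0$ and $1-z\le p$. On $\A=\D p\oplus\D(1-p)$ define
$$\Phi(d_1p+d_2(1-p))=d_1(1-z)+d_2z .$$
This is a normal $\D$-character with $\Phi(1-p)=z$. However every normal conditional expectation annihilates $1-p$.
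\end{proof}

Thus in \cite[Theorems 7.2 and 7.3]{BL} the representing measure can be chosen normal, and the modular hypotheses on $\A$ and $\Phi$ can be dropped. When $p\ne1$ the answer depends on the finer position of $\A$, as the next example shows.

\begin{example}
Let $\D=L^\infty[0,1]$, let $\nu$ be a probability measure on the disk $\{|w|\le1/2\}$, and put
$$\M=\big(\D\,\bar\otimes\,L^\infty(\nu)\big)\oplus\big(B(L^2[0,1])\,\bar\otimes\,L^\infty(\Tdb)\big).$$
Embed $\A=\D\,\bar\otimes\,H^\infty$ by restriction in the first summand and by boundary values in the second. Then $\A$ is weak* closed, and $\Phi(f)=f(0)$ is a weak* continuous $\D$-character.

Here $p=1\oplus0$. Indeed the first summand has a faithful normal expectation onto $\D$. On the other hand, a normal bimodule map $B(L^2[0,1])\to\D$ is unchanged by pinching with partitions from $\D$. So it vanishes on the compact operators, and hence everywhere.

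If $\nu$ is normalized arc length on $|w|=1/2$, then integration against $\nu$ is a normal representing measure. Suppose instead that $\nu=\sum_{n\ge2}2^{1-n}\delta_{1/n}$. The evaluations at the points $1/n$ are normal conditional expectations, any cluster point of them represents $\Phi$, and $\|\Phi(a)\|\le\|pap\|$. Nevertheless $\Phi$ has no normal representing measure. For the coordinate function $w$ lies in $J$, and $wp$ is positive with support $p$, so that $p\in Y$.
\end{example}

Because Theorem \ref{HR} has no hypothesis on the inclusion, it applies to biduals. This gives a criterion for representing measures which need not be normal.

\begin{corollary}\label{Cstar}
Let $\D\subset\A\subset\mathcal C$, where $\mathcal C$ is a unital $C^*$-algebra and $\D$ is a unital $C^*$-subalgebra which is a $W^*$-algebra. A $\D$-character on $\A$ extends to a conditional expectation $\mathcal C\to\D$ if and only if it extends to a bounded linear map $\mathcal C\to\D$.
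\end{corollary}

\begin{proof}
Let $P$ be a bounded extension. Then $P^{**}:\mathcal C^{**}\to\D^{**}$ is normal. By separate weak* continuity of the product, it restricts to a $\D^{**}$-character on the weak* closure of $\A$. Theorem \ref{HR} gives a conditional expectation $\mathcal C^{**}\to\D^{**}$ extending that character. Restrict it to $\mathcal C$, and compose with the canonical $*$-homomorphism $\D^{**}\to\D$.
\end{proof}

\begin{remark}
For $\A=\D$ the last corollary contains the theorem of \cite{CS,Pis} on projections, without the assumption of complete boundedness. The case $\A=\D$ also shows why the seminorms in Theorem \ref{HR}(3) are two-sided. The inequality $\varphi(\Phi(a)^*\Phi(a))\le\psi(a^*a)$ then holds for any normal state $\psi$ extending $\varphi$, whether or not there is an expectation.
\end{remark}

\section{Density of normal representing measures}\label{dens}

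We begin with the scalar case. As in the classical proof we use the Krein-Smulian theorem. Resolvents take the place of exponentials, which do not respect the operator order.

\begin{lemma}\label{scalar}
Let $Y_0$ be a weak* closed, possibly nonunital, subalgebra of a von Neumann algebra $\N$. Every state of $\N$ which annihilates $Y_0$ is a weak* limit of normal states which annihilate $Y_0$.
\end{lemma}

\begin{proof}
Let $K$ be the norm closure of the convex cone
$$\{x\in\N_{\rm sa}: x\ge\re y\text{ for some }y\in Y_0\}.$$
We claim that $K$ is weak* closed. Let $x\in K$ with $\|x\|\le1$, and let $0<t\le1/4$. Choose $y\in Y_0$ with $\re y\le x+t$, and put $w=1-ty$. Then
$$\re w\ge1-t(x+t)\ge1/2 .$$
So $w$ is invertible and $\|w^{-1}\|\le2$. Since $\|1-\epsilon w\|<1$ for small $\epsilon>0$, the inverse is a norm limit of polynomials in $y$. Hence $y'=yw^{-1}=(w^{-1}-1)/t$ lies in $Y_0$, and $\|y'\|\le3/t$.

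Write $w=r^{1/2}(1+im)r^{1/2}$ with $r=\re w$ and $m=m^*$. Then
$$\re(w^{-1})=r^{-1/2}(1+m^2)^{-1}r^{-1/2}\le r^{-1}\le(1-t(x+t))^{-1}\le1+t(x+t)+8t^2 .$$
Thus $\re y'\le x+9t$. It follows that the unit ball of $K$ is the intersection over $t$ of the sets
$$\{x\in\N_{\rm sa}:\|x\|\le1,\ \re y'\le x+9t\text{ for some }y'\in Y_0\text{ with }\|y'\|\le3/t\}.$$
These sets are weak* compact, so the Krein-Smulian theorem proves the claim.

A hermitian functional is nonnegative on $K$ exactly when it is positive and annihilates $Y_0$. Let $\rho$ be a state annihilating $Y_0$. Then $-1\notin K$, so the convex set $\Sigma$ of normal states annihilating $Y_0$ is nonempty. If $\rho$ were outside its weak* closure, there would be $x=x^*$ with $\rho(x)<0\le\omega(x)$ for all $\omega\in\Sigma$. The bipolar theorem would give $x\in K$, a contradiction.
\end{proof}

Let $\E$ be the set of normal conditional expectations $\M\to\D$, and let $\R\subset\E$ be the set of normal representing measures for $\Phi$. Closures are taken in the topology of pointwise weak* convergence.

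\begin{theorem}\label{dense}
If the conditions of Theorem {\rm\ref{HR}} hold, then
$$\overline\R=\{\Psi\in\overline\E:\Psi(Y)=0\}.$$
\end{theorem}

\begin{proof}
Each $\Psi\in\R$ satisfies $\Psi(x)=\Psi(pxp)$, so it annihilates $Y$. This gives one inclusion. For the other, let $\Psi\in\overline\E$ annihilate $Y$. Fix $\Psi_0\in\R$ and a normal state $\varphi$ of $\D$. Let $T:\M\to\N$ be as in Proposition \ref{T}, and put $Y_0=Y\cap\N$. Then $T(J)\subset Y_0$.

{\em Step 1. $Y_0$ is an algebra.} (This needs proof because $p$ need not commute with $J$.) Let $y\in Y_0$ and let $\xi$ be a covariant vector. Then $y\xi$ is covariant, and so is its component $\zeta$ orthogonal to $[eJe\,\xi]$. The functional $\langle\,\cdot\,\xi,\zeta\rangle$ annihilates $J$, and it is supported by $p$ by Lemma \ref{supp}. So it annihilates $Y$, and $\|\zeta\|^2=\langle y\xi,\zeta\rangle=0$. Thus $y\xi\in[eJe\,\xi]$. Using this twice,
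$$y_1y_2\xi\in[eJe\,y_2\xi]\subset[eJe\,\xi],\qquad y_1,y_2\in Y_0 .$$
By Remark \ref{three}(i), every covariant functional which annihilates $J$ therefore vanishes at $y_1y_2$. This applies to $\omega_0\circ T$ for any $\omega_0\in\N_*$ annihilating $Y_0$. Hence $y_1y_2\in Y_0$.

{\em Step 2. Approximation by covariant states.} Let $\rho=\varphi\circ\Psi$. For $E\in\E$ the state $\varphi\circ E$ is covariant, and so it is $T$-invariant. Hence $\rho\circ T=\rho$. In particular $\rho_{|\N}$ is a state, and it annihilates $Y_0$. Apply Lemma \ref{scalar} and compose with $T$. This shows that $\rho$ is a pointwise limit of covariant normal states $\rho_i$ which annihilate $J$. Their restrictions to $\D$ converge weakly in $\D_*$ to $\varphi$. Passing to convex combinations of tails, we may assume that these restrictions converge in norm.

{\em Step 3. Correction.} Let $\rho'$ be a covariant normal state which annihilates $J$, with $\|\rho'_{|\D}-\varphi\|\le\epsilon^2$. Apply Lemma \ref{inter} to $h_{\rho'}^{1/2}$ with $t=1+\epsilon$, obtaining $z$ and $V$. From
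$$t\varphi(1-z)\le\rho'(1-z)\le\varphi(1-z)+\epsilon^2$$
we get $\rho'(1-z)\le\epsilon+\epsilon^2$. The map $E(x)=t^{-1}V^*xV$ satisfies $\varphi\circ E=t^{-1}\rho'(z\cdot z)$. So it annihilates $J$ by Remark \ref{three}(iii). Since $E(1)$ is a central contraction,
$$\Psi'=E+(1-E(1))\Psi_0\in\R .$$
As $z$ commutes with $h_{\rho'}$, both $\rho'$ and $\varphi\circ\Psi'$ dominate $\varphi\circ E$. Therefore
$$\|\rho'-\varphi\circ\Psi'\|\le2\big(1-t^{-1}\rho'(z)\big)\le4\epsilon .$$

Steps 2 and 3 give a net $(\Psi_i)$ in $\R$ with $\varphi\circ\Psi_i\to\varphi\circ\Psi$ pointwise. All of these maps are bimodule contractions, and the functionals $\varphi(d\,\cdot\,d')$ with $d,d'\in e\D e$ span a dense subspace of $(e\D e)_*$. So $e\Psi_i(x)e\to e\Psi(x)e$ weak* for each $x\in\M$. Any finite subset of $\D_*$ is supported by $s(\varphi)$ for a suitable $\varphi$. Hence $\Psi\in\overline\R$.
\end{proof}

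\begin{corollary}
Suppose that $p=1$, that $\A$ is weak* closed, and that $\Phi$ is weak* continuous. If a representing measure for $\Phi$ is a limit of normal conditional expectations, then it is a limit of normal representing measures. In particular, for $\D=\Cdb1$ and any $\M$, the normal states extending $\Phi$ are weak* dense among all states extending $\Phi$.
\end{corollary}

\begin{proof}
Here $Y=J$, and $\R$ is nonempty by Corollary \ref{pone}. If $\D=\Cdb1$ then $p=1$, and $\overline\E$ is the whole state space.
\end{proof}

\begin{remark}
The restriction to $\overline\E$ cannot be omitted, even for $\A=\D$. A maximal abelian subalgebra of a ${\rm II}_1$ factor with separable predual is the range of exactly one normal conditional expectation, but it is also the range of non-normal ones \cite{AS}.
\end{remark}

\end{document}
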